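\documentclass[a4paper,leqno,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
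\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title{Differential transcendence of lattice travelling waves\\
with applications to the Fermi--Pasta--Ulam--Tsingou chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the solitary waves of the Fermi--Pasta--Ulam--Tsingou chain have no closed
form, in contrast with the solitons of the Toda lattice. Let the force $\phi$ be a
polynomial of degree at least $2$, or the Lennard-Jones force, and let $c^2>\phi'(0)>0$.
Then a nonzero solution of $c^2u''(x)=\phi(u(x+1))-2\phi(u(x))+\phi(u(x-1))$ that tends to
$0$ at $\pm\infty$ satisfies no algebraic differential equation. No smallness, symmetry or
genericity is assumed.
\par
We reach the same conclusion for two other families: the moving fronts of the discrete
Nagumo and Fisher equations, in any dimension and any direction, and the moving kinks of the
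damped Frenkel--Kontorova chain.
\par
The proof shows that a differential equation would force each tail of the wave to extend to
a complex sector, and then follows the singularities of the wave along the lattice.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A travelling wave of a polynomial evolution equation on the line solves an ordinary
differential equation, and can often be written down. On a lattice, the profile solves an
equation that mixes derivatives with advanced and delayed arguments. Whether it has a closed
form is then a question about the other equations that it may satisfy. An analytic function
$u$ is \emph{differentially algebraic} if $F(x,u,u',\dots,u^{(n)})=0$ for some $n\geq 0$ and
some nonzero polynomial $F$ with complex coefficients. Otherwise it is \emph{differentially
transcendental}. Any finite expression in elementary, elliptic, hypergeometric or Painlev\'e
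functions is differentially algebraic, and so are its primitives and its inverse.
\par
In 1967, Toda \cite{Tod67} found an explicit solitary wave in a chain of particles with
exponential springs. For the polynomial springs of the original experiment of Fermi, Pasta,
Ulam and Tsingou \cite{FPU55}, solitary waves exist by a theorem of Friesecke and Wattis
\cite{FW94}, but no formula for them has been found; see the survey \cite{Vai22}. In this
paper we prove that there is none, and we do the same for two other classical families of
lattice waves.
\par
We begin with the statements and their applications. Earlier work, the ideas of the proofs
and the cases that remain open are discussed in \S\ref{sec:overview}.

\subsection{Differential transcendence in lattice dynamics}

We write $D=\frac{d}{dx}$ and $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$. All our equations have the
form
\begin{equation}\label{eq:main}
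  L(D)u(x)=\sum_{k=0}^{K}\phi_k\bigl(u(x+h_k)\bigr),\qquad x\in\R.
\end{equation}
Here $L$ is a complex polynomial of degree $\ell\geq 1$ with $L(0)=0$, the shifts
$h_0<\dots<h_K$ are real numbers with $h_0<0<h_K$, and the $\phi_k$ are holomorphic on an
open set $U\subset\C$. A \emph{wave} is a nonconstant solution $u:\R\to U$ of class $C^\ell$
that has limits $u_\pm\in U$ at $\pm\infty$. The two limits may coincide. We consider waves
that approach them at an exponential rate:
\[
  u(x)-u_\pm=O\bigl(e^{-\eps|x|}\bigr)\ \hbox{ as $x\to\pm\infty$, for some $\eps>0$.}
  \leqno{(\cE)}
\]
This condition will be automatic in the three applications. Our first main theorem concerns
a single tail of the wave.

\begin{mainthm}\label{thm:A}
Let $u$ be a wave of \eqref{eq:main} that satisfies $(\cE)$, with $\phi_0'(u_+)\neq 0$. Then
either $u$ is differentially transcendental, or there exist $\theta,X>0$ such that $u$
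extends holomorphically to the sector $|\im x|<\theta(\re x-X)$ and tends to $u_+$ as
$x\to\infty$ in this sector.
\end{mainthm}

For two types of equations, the second alternative cannot hold at both ends. The first type
involves a nonconstant rational function $\phi$, subject to the following assumption:
\[
  \begin{array}{l}
  \hbox{$\infty$ is not a simple pole of $\phi$ and, for each finite pole of order $m\geq 2$,}\\
  \hbox{the denominator of the reduced fraction $2/(m+1)$ has a prime factor}\\
  \hbox{that does not divide the local degree of $\phi$ at any point of $\C$.}
  \end{array}\leqno{(\cR)}
\]
The local degree at a pole is its order. Every polynomial of degree at least $2$ satisfies
$(\cR)$.

\begin{mainthm}\label{thm:B}
Let $\phi$ satisfy $(\cR)$ and let $c\neq 0$. Let $u$ be a wave of
\begin{equation}\label{eq:fput}
  c^2u''=\Delta\bigl(\phi(u)\bigr)
\end{equation}
that satisfies $(\cE)$, with $\phi'(u_\pm)\neq 0$. Then $u$ is differentially transcendental.
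\end{mainthm}

In the second type the coupling between sites is linear.

\begin{mainthm}\label{thm:C}
Let $\psi$ be an entire function that is not affine, and let $\alpha_0,\dots,\alpha_K\in\C$,
with $\alpha_0\alpha_K\neq 0$. Let $u$ be a wave of
\begin{equation}\label{eq:onsite}
  L(D)u(x)=\sum_{k=0}^{K}\alpha_ku(x+h_k)+\psi(u(x))
\end{equation}
that satisfies $(\cE)$. Then $u$ is differentially transcendental.
\end{mainthm}

The second alternative of Theorem~\ref{thm:A} does occur. Toda's soliton
$u=\log\bigl(1+\sinh^2\kappa/\cosh^2(\kappa x)\bigr)$ solves \eqref{eq:fput} with
$\phi(y)=e^y-1$ and $c=(\sinh\kappa)/\kappa$, so Theorem~\ref{thm:B} fails for entire $\phi$.
Likewise, $u=\tanh(\kappa x)$ satisfies
\[
  u'=\kappa(1-u^2),\qquad u(x+1)+u(x-1)=\frac{2(1-T^2)u}{1-T^2u^2},\qquad T=\tanh\kappa,
\]
so Theorem~\ref{thm:C} fails for rational $\psi$.

\paragraph*{Solitary waves in Fermi--Pasta--Ulam--Tsingou chains.}
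The displacements $q_n$ of a chain of unit masses joined by identical springs obey
\[
  \ddot q_n=\phi(q_{n+1}-q_n)-\phi(q_n-q_{n-1}),\qquad n\in\Z,
\]
where we may assume that $\phi(0)=0$. If $q_{n+1}-q_n=u(n-ct)$, then $u$ solves
\eqref{eq:fput}. A \emph{solitary wave} is a nonzero solution that tends to $0$ at
$\pm\infty$. It is \emph{supersonic} if $c^2>\phi'(0)$. The standard forces are those of the
$\alpha$-chain, the $\beta$-chain and the Lennard-Jones chain:
\[
  y+\alpha y^2,\qquad y+\beta y^3\quad(\beta>0),\qquad (1+y)^{-7}-(1+y)^{-13}.
\]
All three carry supersonic solitary waves \cite{FW94}. When $\phi''(0)\neq 0$, the small
waves are close to solitons of the Korteweg--de Vries equation \cite{FP99}.

\begin{thm}\label{thm:fput}
Let $\phi$ be a real polynomial of degree at least $2$ with $\phi(0)=0$ and $\phi'(0)>0$, or
the Lennard-Jones force. Then every supersonic solitary wave is differentially
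transcendental.
\end{thm}

\begin{proof}
The Lennard-Jones force vanishes at $\infty$ and has a single pole, of order $13$. Its local
degrees at finite points are $1$, $2$ and $13$, and $2/14=1/7$. Hence it satisfies $(\cR)$.
\par
It remains to check $(\cE)$. Let $\Lambda(x)=\max(1-|x|,0)$, so that
$(\Lambda*f)''=\Delta f$. The function $c^2u-\Lambda*\phi(u)$ is affine and tends to $0$, so
it vanishes. Choose $\vartheta<1$ with $\phi'(0)<\vartheta c^2$. Then
$\sup_{[x+1,\infty)}|u|\leq\vartheta\sup_{[x,\infty)}|u|$ for large $x$, and similarly at
$-\infty$. We conclude by Theorem~\ref{thm:B}.
\end{proof}

If $q_n=q(n-ct)$, then $u(x)=q(x+1)-q(x)$. Hence the displacement $q$ and the velocity
$-cq'$ are differentially transcendental too.

\paragraph*{Fronts in discrete reaction--diffusion equations.}
On $\Z^d$, with $\kappa>0$, we consider
\[
  \dot U_j=\kappa\sum_{|j'-j|=1}(U_{j'}-U_j)+\psi(U_j).
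\]
This is the discrete Nagumo equation if $\psi(y)=y(1-y)(y-a)$ with $0<a<1$, and the discrete
Fisher equation if $\psi(y)=y(1-y)$. A \emph{front} in the direction of a unit vector
$\omega\in\R^d$ is a solution $U_j=u(j\cdot\omega-ct)$, where $u$ is real, nonconstant and has
finite limits at $\pm\infty$. Then
\begin{equation}\label{eq:front}
  -cu'(x)=\kappa\sum_{i=1}^d\bigl(u(x+\omega_i)-2u(x)+u(x-\omega_i)\bigr)+\psi(u(x)).
\end{equation}
For existence results, see \cite{Zin92,ZHH93,MP99b}. The front of the continuous Nagumo
equation is a hyperbolic tangent, up to affine changes of variables. This formula has no
counterpart on the lattice.

\begin{thm}\label{thm:fronts}
For the discrete Nagumo and Fisher equations, in any dimension and any direction, every front
of nonzero speed is differentially transcendental.
\end{thm}

\begin{proof}
The limits $u_\pm$ are zeros of $\psi$, and these are simple. We evaluate the characteristic
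function of \eqref{eq:front} at $u_\pm$ (see \S\ref{sec:char}) at a point $i\xi$ with
$\xi\in\R$. The imaginary part is $c\xi$, and the value at $\xi=0$ is $-\psi'(u_\pm)\neq 0$.
So there is no zero on the imaginary axis. Lemma~\ref{lem:exp} gives $(\cE)$, and
Theorem~\ref{thm:C} applies.
\end{proof}

\paragraph*{Kinks in the Frenkel--Kontorova chain.}
A chain of coupled pendula with mass $\mu\geq 0$, damping $\nu>0$, coupling $\kappa>0$ and
torque $b\in(-1,1)$ obeys
\[
  \mu\ddot q_n+\nu\dot q_n=\kappa(q_{n+1}-2q_n+q_{n-1})-\sin q_n+b.
\]
A \emph{kink} is a solution $q_n=u(n-ct)$, where $u$ is real, nonconstant and has finite
limits at $\pm\infty$. Kinks model dislocations in a crystal; see \cite{CCHM00} for $\mu=0$.

\begin{thm}\label{thm:kinks}
Every kink of nonzero speed in the damped Frenkel--Kontorova chain is differentially
transcendental.
\end{thm}

The proof is that of Theorem~\ref{thm:fronts}: the imaginary part is now $\nu c\xi$, and
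$\cos u_\pm\neq 0$. If $\nu=0$ and $\mu>0$, Theorem~\ref{thm:C} still applies to any moving
kink that satisfies $(\cE)$.

\subsection{An overview of the theoretical results}\label{sec:overview}

Theorems~\ref{thm:B} and~\ref{thm:C} belong to a line of results in which a functional
equation excludes a differential one. The closest earlier work that we know of is the
following.
\begin{enumerate}
\item For linear difference equations, H\"older's theorem on the Gamma function \cite{Hol86}
has grown into a general theory \cite{HS08,ADH21}. Ritt \cite{Rit26} treated the nonlinear
equation $f(qx)=R(f(x))$, with $R$ rational. These equations contain no derivative. Li and
Scanlon \cite{LS26} study, from an algebraic point of view, the difference-differential
equations that a solution of a differential equation may satisfy.
\item Ostrowski \cite{Ost20} proved that the exponents of a differentially algebraic
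Dirichlet series lie in a finitely generated group. We use his argument in
\S\ref{sec:ostrowski}.
\item Singularity confinement \cite{GRP91,RGT92} is a test for the integrability of lattice
equations. Halburd and Korhonen \cite{HK17} obtain rigorous results in this spirit for
meromorphic solutions of slow growth of delay differential equations. A differentially
algebraic function need not be meromorphic in the plane, so such results do not apply
directly to our question.
\item Explicit lattice waves can be produced by choosing the profile first and the
nonlinearity afterwards \cite{BR97,FZK99}. Piecewise linear forces also lead to exact
solutions \cite{TV14}.
\end{enumerate}
We are not aware of an earlier proof, for any of the three families above, even that the
profile is not an elementary function.
\par
Several cases are not treated here. Theorem~\ref{thm:B} leaves out waves that decay
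algebraically, chains with $\phi'(0)=0$ such as the Hertzian one, and rational forces that
violate $(\cR)$. Standing waves are excluded by the condition $\ell\geq 1$. Some condition at
infinity is necessary: a solution of \eqref{eq:fput} with integer period solves a finite
system of differential equations, and so is differentially algebraic.

\paragraph*{Proof of Theorem~\ref{thm:B} and Theorem~\ref{thm:C}.}
In \S\ref{sec:BC} we take Theorem~\ref{thm:A} for granted. A differentially algebraic wave is
then holomorphic in two opposite sectors, so each row $x_0+\Z$ contains finitely many
singularities. For \eqref{eq:fput} we show that singularities cannot be confined to a finite
part of a row. For \eqref{eq:onsite} they are never created. In both cases the wave is entire,
and a growth estimate makes it constant. Ushiki \cite{Ush80} uses Liouville's theorem in a
similar way to exclude saddle connections of entire maps.

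\paragraph*{Proof of Theorem~\ref{thm:A}.}
In \S\ref{sec:A} we expand the tail of the wave in exponentials $e^{-\gamma x}$. The
linearized equation has infinitely many complex modes, whose imaginary parts grow
exponentially with their real parts. A differential equation confines all the exponents
$\gamma$ to a sector around the positive real axis, and therefore switches off all but
finitely many of these modes. The lattice equation then shows that the expansion converges. A
unique continuation argument identifies its sum with the wave.

\section{Technical background}\label{sec:background}

We first say what our theorems exclude. Then we collect the properties of waves that hold
without any differential equation. The letter $C$ denotes positive constants that may change
from line to line.

\subsection{A few words on closed forms}

Differentially algebraic germs are stable under the field operations, differentiation,
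integration, composition and inversion. A solution of a nontrivial algebraic differential
equation with differentially algebraic coefficients is again differentially algebraic. See
\cite{Ost20,Rub89}. A differentially transcendental wave therefore has no explicit, implicit
or parametric formula that is built in finitely many such steps. Since waves are real analytic
by the next lemma, this remains true on any subinterval of $\R$.

\subsection{Regularity of waves}

\begin{lemma}\label{lem:strip}
A wave of \eqref{eq:main} extends holomorphically to a strip $|\im x|<\delta_0$, with values
in a compact subset of $U$.
\end{lemma}

\begin{proof}
The closure of $u(\R)$ is a compact subset of $U$, so $u$ and $L(D)u$ are bounded. By
variation of constants, on each interval of length $1$ the function $u$ differs from an element
of $\ker L(D)$ by a function with uniformly bounded $C^\ell$ norm. This kernel has finite
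dimension and is invariant under translations. Hence $u,\dots,u^{(\ell)}$ are bounded, and
\eqref{eq:main} shows that $u^{(\ell)}$ is Lipschitz.
\par
It follows that $t\mapsto\bigl(u(t+\cdot),\dots,u^{(\ell-1)}(t+\cdot)\bigr)$ is a $C^1$ curve
in the Banach space $C_b(\R)^\ell$. By \eqref{eq:main}, it is an integral curve of a vector
field that is holomorphic near its initial point. By Cauchy's existence and uniqueness
theorem, it extends holomorphically to a disc $|t|<\delta_0$, on which it stays as close to
the initial point as we wish. Evaluation at $x\in\R$ extends $u$ to the disc of centre $x$ and
radius $\delta_0$, and these extensions agree on overlaps.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $v$ be holomorphic and bounded in the $\delta_0$-neighbourhood of $[X,\infty)$, and let
$j\geq 0$. There is a constant $C_j$ with the following property. If $x\geq X$,
$0<M\leq 1/3$ and $|v|\leq M$ on $[x,\infty)$, then
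$|v^{(j)}|\leq C_jM\log^{2j}(1/M)$ on $[x,\infty)$.
\end{lemma}

\begin{proof}
Let $y\geq x$, and let $p$ be the Taylor polynomial of $v$ at $y$ of degree
$n=j+\lceil\log_2(1/M)\rceil$. On $[y,y+\delta_0/2]$ we have $|v-p|\leq C2^{-n}$, hence
$|p|\leq CM$. Markov's inequality gives
$|v^{(j)}(y)|=|p^{(j)}(y)|\leq C(4n^2/\delta_0)^jM$.
\end{proof}

In particular, the derivatives of a wave tend to $0$ at infinity. Therefore
$\sum_k\phi_k(u_\pm)=0$.

\subsection{The characteristic function}\label{sec:char}

We work at $+\infty$. The change of variable $x\mapsto-x$ gives the corresponding statements
at $-\infty$, with $\phi_K$ in the role of $\phi_0$.

\begin{notation}\label{not:norm}
We replace $u$ by $u-u_+$ and $\phi_k(y)$ by $\phi_k(u_++y)-\phi_k(u_+)$, and we rescale $x$.
Thus we may assume that $u_+=0$, $\phi_k(0)=0$ and $h_0=-1$. We write
$\phi_k(y)=a_ky+n_k(y)$, with $n_k(y)=O(y^2)$. Then \eqref{eq:main} becomes
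\begin{equation}\label{eq:lin}
  \cL u=\sum_k n_k\bigl(u(\cdot+h_k)\bigr),\qquad\hbox{where}\quad
  \cL v=L(D)v-\sum_ka_kv(\cdot+h_k).
\end{equation}
We have $\cL e^{-sx}=\chi(s)e^{-sx}$, where
\[
  \chi(s)=L(-s)-\sum_ka_ke^{-h_ks}
\]
is the \emph{characteristic function}. We fix a smooth function $\zeta:\R\to[0,1]$ equal to
$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and we set $\zeta_X(x)=\zeta(x-X)$.
\end{notation}

\begin{lemma}\label{lem:exp}
If $\chi$ has no zero on the imaginary axis, then $u(x)=O(e^{-\eps x})$ at $+\infty$, for
some $\eps>0$.
\end{lemma}

\begin{proof}
We write $\cL$ as a first order system and apply \cite[Theorem~4.1]{MP99a}. It provides a
Green function $G$, with $|G(x)|\leq Ce^{-2\eps|x|}$ for some $\eps>0$, such that $v=G*\cL v$
whenever $v,\dots,v^{(\ell)}$ are bounded. We take $v=\zeta_Xu$. The function $\cL v$ is
bounded and vanishes for $x\leq X-h_K$. For $x\geq X+2$ we have
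$|\cL v(x)|\leq\eta_X\sum_k|v(x+h_k)|$, where $\eta_X\to 0$ as $X\to\infty$. With the bounded
weight $w_T(x)=e^{\eps\min(x,T)}$ we obtain
\[
  \|w_Tv\|_\infty\leq C\|w_T\cL v\|_\infty\leq C\eta_X\|w_Tv\|_\infty+C_X,
\]
where $C$ is independent of $X$ and $T$, and $C_X$ is independent of $T$. We fix $X$ with
$C\eta_X\leq 1/2$ and let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:chi}
Suppose that $a_0\neq 0$. Then:
\begin{enumerate}
\item In every vertical strip, $|\chi(s)|\to\infty$ as $|\im s|\to\infty$.
\item For every $B>0$, we have $\chi(s)\sim-a_0e^s$ as $s\to\infty$ in the sector
$|\im s|\leq B\re s$.
\item There is $c_0>0$ such that, for all large $\tau$, the interval $[\tau,\tau+1]$ contains
a point $\sigma$ with $|\chi|\geq c_0$ on the line $\re s=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions are read off from the formula for $\chi$. For the third, we write
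$\chi(s)=L(-s)-E(s)$. The functions $E$, $E'$ and $E''$ are all asymptotic to $a_0e^s$ as
$\re s\to+\infty$, uniformly in $\im s$.
\par
Let $s$ be a point of the strip $V=\{\tau-1\leq\re s\leq\tau+2\}$ with $|\chi(s)|\leq 1$. Then
$|L(-s)|$ is comparable to $e^\tau$, so $|s|$ is comparable to $e^{\tau/\ell}$. On the unit
disc centred at $s$, the first two derivatives of $L(-s)$ are therefore $o(e^\tau)$. Hence
$|\chi'(s)|\geq 2c_1e^\tau$, and $|\chi''|\leq Ce^\tau$ on that disc, with $c_1>0$ and $C$
independent of $s$ and $\tau$. So there is a fixed radius $\rho\in(0,1]$ such that
\[
  |\chi(s_1)-\chi(s_2)|\geq c_1e^\tau|s_1-s_2|\qquad\hbox{if $|s_1-s|\leq\rho$ and
  $|s_2-s|\leq\rho$.}
\]
For large $\tau$, Rouch\'e's theorem gives a zero of $\chi$ in this disc, and its distance to
$s$ is at most $e^{-\tau}|\chi(s)|/c_1$.
\par
The same estimates show that the zeros of $\chi$ in $V$ are $\rho$-separated and have modulus
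$O(e^\tau)$. So there are at most $C_1e^\tau$ of them, for a constant $C_1$. We choose
$\sigma\in[\tau,\tau+1]$ at distance at least $e^{-\tau}/(4C_1)$ from their real parts. On the
line $\re s=\sigma$ we then have $|\chi(s)|\geq\min\bigl(1,c_1/(4C_1)\bigr)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:B} and Theorem~\ref{thm:C}}\label{sec:BC}

In this section we assume Theorem~\ref{thm:A}, whose proof in \S\ref{sec:A} is independent of
what follows. We do not use the normalizations of Notation~\ref{not:norm}.

\subsection{Proof strategy}

Let $u$ be as in Theorem~\ref{thm:B} or Theorem~\ref{thm:C}, and suppose that it is
differentially algebraic. We apply Theorem~\ref{thm:A} to $u(x)$ and to $u(-x)$. Together with
Lemma~\ref{lem:strip}, this gives $\delta_0,\theta,X>0$ such that:
\[
  \begin{array}{l}
  \hbox{$u$ extends holomorphically, with values in a compact subset of $U$, to}\\[2pt]
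  \Omega=\{|\im x|<\delta_0\}\cup\{|\im x|<\theta(|\re x|-X)\}.
  \end{array}\leqno{(\cS)}
\]
We will show that no wave has property $(\cS)$. Any holomorphic extension of $u$ to a
horizontal strip around $\R$ agrees with the one on $\Omega$, because the intersection of the
strip with either sector is convex and meets $\R$. It also satisfies the lattice equation, by
the identity theorem. The contradiction will come from the following form of Liouville's
theorem.

\begin{lemma}\label{lem:liouville}
Let $f$ be an entire function that is bounded on every horizontal strip, and let
$A(t)=1+\sup_{|\im x|\leq t}|f(x)|$. Suppose that there are $C,J>0$ such that
\begin{equation}\label{eq:growth}
  A(t)\leq C\,(t/\delta)^J\,A(t+\delta)^{1/2}\qquad\hbox{for all $t\geq 1$ and
  $0<\delta\leq 1$.}
\end{equation}
Then $f$ is constant.
\end{lemma}

\begin{proof}
Let $t\geq 1$ and $t_j=t+1-2^{-j}$ for $j\geq 0$. Then
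\[
  \log A(t_j)\leq\log C+J\log(t+1)+J(j+1)\log 2+\tfrac12\log A(t_{j+1}).
\]
Since $A(t_j)\leq A(t+1)<\infty$, we may iterate indefinitely. We find
$\log A(t)\leq 2J\log(t+1)+O(1)$. Thus $f$ is a polynomial, and it is bounded on $\R$.
\end{proof}

\subsection{Equations with nonlinear coupling. Proof of Theorem~\ref{thm:B}}

Here $U$ is the complement in $\C$ of the poles of $\phi$. Let $\C\{w\}$ be the ring of
convergent power series, and let $\bF$ be the field of convergent Puiseux series in $w$, which
is algebraically closed. We write $\ord$ for the least exponent of an element of $\bF$. The
next lemma says that singularities are not confined.

\begin{lemma}\label{lem:confinement}
Let $\phi$ satisfy $(\cR)$. Let $(u_n)_{n\in\Z}$ be nonconstant elements of $\bF$, let
$f_n=\phi(u_n)$, and suppose that
\begin{equation}\label{eq:row}
  c^2u_n''=f_{n+1}-2f_n+f_{n-1}\qquad\hbox{for all $n\in\Z$.}
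\end{equation}
If $u_n$ and $f_n$ belong to $\C\{w\}$ for all but finitely many $n$, then they do for all $n$.
\end{lemma}

\begin{proof}
We first show that no $f_n$ has negative order. Suppose that $\kappa=\min_n\ord f_n<0$, and
let $b_n$ be the coefficient of $w^\kappa$ in $f_n$. The sequence $(b_n)$ is nonzero and has
finite support. By \eqref{eq:row}, we have $\ord u_j''\geq\kappa$ for all $j$, with equality
exactly when $b_{j+1}-2b_j+b_{j-1}\neq 0$. Let $n$ be the largest index at which $|b_n|$ is
maximal. Then $|b_{n+1}+b_{n-1}|<2|b_n|$, so
\begin{equation}\label{eq:balance}
  \ord u_n''=\ord f_n=\kappa.
\end{equation}
As $w\to 0$, the series $u_n$ tends to a pole of $\phi$. We distinguish two cases.
\par
\emph{The pole is $\infty$.} Let $d$ be its order and let $\beta=\ord u_n<0$. By
\eqref{eq:balance}, we have $\kappa=d\beta=\beta-2<-2$. Let $j-1$ be the largest index in the
support of $(b_n)$. Then $\ord u_j''=\kappa$, hence $\ord u_j=\beta$ and
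$\ord f_j=d\beta=\kappa$. This contradicts $b_j=0$.
\par
\emph{The pole is a point $y_0\in\C$.} Let $m$ be its order and let $\beta=\ord(u_n-y_0)>0$,
so that $\kappa=-m\beta$. If $\beta=1$, then $\ord u_n''>-1\geq\kappa$, against
\eqref{eq:balance}. So $\beta\neq 1$, and \eqref{eq:balance} gives $\beta-2=-m\beta$. Thus
$\beta=2/(m+1)$ and $m\geq 2$. Moreover $\kappa>-2$, so every $u_j$ has a finite limit
$u_j(0)$.
\par
Let $p$ be the prime that $(\cR)$ attaches to $y_0$, and let $N\geq 1$ be minimal such that
all the $u_j$ lie in $\C\{w^{1/N}\}$. Since the exponent $\beta$ occurs in $u_n$, the prime $p$
divides $N$. The substitution $\tau:w^{1/N}\mapsto e^{2\pi i/p}w^{1/N}$ has order $p$, fixes
$w$ and commutes with $\frac{d}{dw}$. It moves some $u_j$, by the minimality of $N$. Let $j$ be
the largest such index. Then $f_j=c^2u_{j+1}''+2f_{j+1}-f_{j+2}$ is fixed by $\tau$, that is,
$\phi(\tau u_j)=\phi(u_j)$.
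\par
Let $e$ be the local degree of $\phi$ at $u_j(0)$. In a suitable local coordinate $\xi$ centred
at this point, $\phi$ is $\xi^e$ plus a constant, or $\xi^{-e}$. Hence
$\tau(\xi(u_j))=\omega\,\xi(u_j)$, with $\omega^e=1$ and $\omega\neq 1$. As $\tau$ has order
$p$, we also have $\omega^p=1$. So $p$ divides $e$, which contradicts $(\cR)$.
\par
We have shown that $\ord f_n\geq 0$ for all $n$. By \eqref{eq:row}, every $u_n$ has a finite
limit $u_n(0)$, and $\phi$ is holomorphic there. Suppose that a non-integer exponent occurs in
some $u_n$, and choose $n$ so that this exponent $\beta$ is as small as possible. Then every
non-integer exponent of every $f_j$ is at least $\beta$. But $\beta-2$ occurs in $u_n''$, which
contradicts \eqref{eq:row}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We suppose that $(\cS)$ holds and we set $f=\phi(u)$.
\setcounter{step}{0}

\begin{step}
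The functions $u$ and $f$ are entire.
\end{step}

Let $T$ be the supremum of the $t$ such that $u$ extends holomorphically to $|\im x|<t$ with
values in $U$, and suppose that $T<\infty$. Let $|\im x_0|=T$. The functions
$u_n(w)=u(x_0+n+w)$ are holomorphic on a half-disc centred at $0$ and satisfy \eqref{eq:row}.
For large $|n|$ we have $x_0+n\in\Omega$, so $u_n$ and $\phi(u_n)$ belong to $\C\{w\}$.
\par
A choice of $\log w$ embeds $\bF$ in the field of germs at $0$ of meromorphic functions on the
half-disc. If $u_{n-1},u_n\in\bF$, then $\phi(u_{n+1})\in\bF$ by \eqref{eq:row}. So $u_{n+1}$
is algebraic over $\bF$, and hence lies in $\bF$. By induction, all the $u_n$ lie in $\bF$.
Lemma~\ref{lem:confinement} shows that $u$ extends holomorphically to a neighbourhood of $x_0$,
with values in $U$. The part of the strip $|\im x|\leq T+1$ that lies outside $\Omega$ is
compact. Therefore $u$ extends to a strip wider than $|\im x|<T$, a contradiction.

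\begin{step}
The function $f$ satisfies \eqref{eq:growth}.
\end{step}

By $(\cS)$, there are $C_0,C_1\geq 1$ such that $|f(x)|\leq C_0$ whenever $t\geq 1$,
$|\im x|\leq t$ and $|\re x|\geq C_1t$. In particular $f$ is bounded on horizontal strips. We
define $A$ as in Lemma~\ref{lem:liouville}, fix $t\geq 1$ and $0<\delta\leq 1$, and set
$B=A(t)-1$. To prove \eqref{eq:growth} we may assume that $B$ exceeds any given constant, and
in particular that $B>2C_0$. Then $B=|f(x_0)|$ for some $x_0$ with $|\im x_0|\leq t$ and
$|\re x_0|\leq C_1t$.
\par
Let $N=\lceil 2C_1t\rceil$, and consider
\[
  g(n)=|f(x_0+n)|+\frac{Bn^2}{2N^2},\qquad n\in\Z,\ |n|\leq N.
\]
We have $g(\pm N)\leq C_0+B/2<g(0)$, so the maximum of $g$ is attained at some $n$ with
$|n|<N$. At the point $x=x_0+n$, the inequalities $g(n)\geq g(0)$ and
$g(n+1)+g(n-1)\leq 2g(n)$ give
\begin{equation}\label{eq:site}
  |f(x)|\geq\frac B2,\qquad
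  |c^2u''(x)|\geq 2|f(x)|-|f(x+1)|-|f(x-1)|\geq\frac{B}{N^2}.
\end{equation}
It is now enough to prove that
\begin{equation}\label{eq:second}
  |u''(x)|\leq C\delta^{-2}A(t+\delta)^{1/2}.
\end{equation}
\par
If $\infty$ is a pole of $\phi$, its order is at least $2$, so
$|y|\leq C(1+|\phi(y)|)^{1/2}$ on $U$. Then \eqref{eq:second} is Cauchy's estimate.
\par
Otherwise $\phi$ is bounded away from its finite poles. Since $|f(x)|\geq B/2$ is large, there
is a pole $y_0$ with $|u(x)-y_0|\leq 1$. There is a constant $C_2\geq 3$ such that
$|y-y_0|^{-1}\leq C_2(1+|\phi(y)|)$ on $U$. On the disc of centre $x$ and radius $\delta$, a
branch $H$ of $\log\bigl(C_2A(t+\delta)(u-y_0)\bigr)$ therefore has nonnegative real part, and
$\re H(x)\leq\log(C_2A(t+\delta))$. Carath\'eodory's inequality gives
$|H^{(j)}(x)|\leq 2\,j!\,\delta^{-j}\re H(x)$ for $j\geq 1$. As $u''=(u-y_0)(H''+H'^2)$, we
obtain $|u''(x)|\leq C\delta^{-2}\log^2(C_2A(t+\delta))$, which implies \eqref{eq:second}.
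\par
Together, \eqref{eq:site} and \eqref{eq:second} give \eqref{eq:growth} with $J=2$. By
Lemma~\ref{lem:liouville}, the function $f$ is constant, and so is $u$. This contradicts the
definition of a wave.
\end{proof}

\subsection{Equations with linear coupling. Proof of Theorem~\ref{thm:C}}

Here the continuation is immediate. The growth estimate is a variant of P\'olya's lower bound
for a composition of entire functions \cite{Pol26}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We suppose that $(\cS)$ holds. Since $\alpha_K\neq 0$ and $h_K>0$, equation \eqref{eq:onsite}
expresses $u(x+h_K)$ as an entire function of values of $u$ and of its derivatives at points
further to the left. Starting from the left sector, we extend $u$ step by step to any
horizontal strip. So $u$ is entire, and it is bounded on horizontal strips by $(\cS)$. Let
$A(t)=1+\sup_{|\im x|\leq t}|u(x)|$.
\par
We fix $t\geq 1$ and $0<\delta\leq 1$. By \eqref{eq:onsite} and Cauchy's estimates,
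\[
  |\psi(u(x))|\leq B:=C\delta^{-\ell}A(t+\delta)\qquad\hbox{for $|\im x|\leq t+\delta/2$,}
\]
and we may assume that $B\geq 1$. As $\psi$ is not affine, the maximum of $|\psi|$ on the
circle $|y|=R$ is at least $R^2/C$ for $R\geq 1$. Hence there is a point $y_0$ with
$|y_0|\leq CB^{1/2}$ and $|\psi(y_0)|>B$. The component $W$ of $\{|\psi|>B\}$ that contains
$y_0$ is unbounded, by the maximum principle. So every component of $\C\setminus\overline W$
is simply connected.
\par
Let $x_0\in\R$. The open mapping $u$ sends the disc of centre $x_0$ and radius $t+\delta/2$
into one of these components. We apply Koebe's one-quarter and growth theorems to the Riemann
map of this component, and then the Schwarz lemma. With $\rho=t/(t+\delta/2)$, we obtain
\[
  |u(x)-u(x_0)|\leq\frac{4\rho}{(1-\rho)^2}\,|u(x_0)-y_0|\leq C(t/\delta)^2B^{1/2}
  \qquad\hbox{for $|x-x_0|\leq t$.}
\]
Since $u$ is bounded on $\R$, this is \eqref{eq:growth} with $J=2+\ell/2$. By
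Lemma~\ref{lem:liouville}, the function $u$ is constant, a contradiction.
\end{proof}

\section{Main result (and the formal case)}\label{sec:A}

It remains to prove Theorem~\ref{thm:A}. Throughout this section, $u$ is a wave that satisfies
$(\cE)$, we use Notation~\ref{not:norm}, and $a_0\neq 0$. The differential equation is used
only in \S\ref{sec:ostrowski}.

\subsection{Formal setting}

Let $\cP$ be the ring of finite sums $\sum P_\gamma(x)e^{-\gamma x}$, with $\gamma\in\C$ and
$P_\gamma\in\C[x]$. The $\gamma$ with $P_\gamma\neq 0$ are called the \emph{exponents}. For
$\sigma\in\R$, let $\cO_\sigma$ be the space of germs at $+\infty$ of smooth functions $v$ such
that $v^{(j)}=O(e^{-\sigma'x})$ for all $j\geq 0$ and all $\sigma'<\sigma$. An element of $\cP$
lies in $\cO_\sigma$ if and only if all its exponents have real part at least $\sigma$. Indeed,
if $\gamma$ is one of its exponents, a suitable polynomial in $D$ maps it to $e^{-\gamma x}$.
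\par
Let $\cA$ be the ring of formal series $\hat v=\sum P_\gamma(x)e^{-\gamma x}$ whose exponents
are $0$ or have positive real part, and which have finitely many exponents in each half-plane
$\re\gamma<\sigma$. We write $\hat v_{<\sigma}\in\cP$ for the corresponding truncation. A germ
$v$ has the \emph{expansion} $\hat v$ if $v-\hat v_{<\sigma}\in\cO_\sigma$ for all $\sigma$.
Expansions are unique. They are compatible with sums, products, derivatives and shifts. If all
exponents have positive real part, they are also compatible with substitution in a function
holomorphic at $0$.
\par
The next proposition follows the usual Laplace transform method; compare \cite{MP99a}.

\begin{prop}\label{prop:expansion}
The wave $u$ has an expansion $\hat u\in\cA$, whose exponents have real part at least $\eps$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:markov}, we have $u\in\cO_\eps$. It is enough to show, by induction on
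$j\geq 1$, that $u\in\cP+\cO_{j\eps}$. Suppose that $u=p+v$, with $p\in\cP$ and
$v\in\cO_{j\eps}$, and set $\sigma=(j+1)\eps$. Then $p\in\cO_\eps$. Since $n_k(y)=O(y^2)$, we
have $n_k(u)-n_k(p)\in\cO_\sigma$, and Taylor's formula gives $n_k(p)\in\cP+\cO_\sigma$. By
\eqref{eq:lin}, the function $g=\cL(\zeta u)$ lies in $\cP+\cO_\sigma$. It vanishes near
$-\infty$.
\par
The transform $\int_\R e^{sx}g(x)\,dx$ therefore extends meromorphically to $\re s<\sigma$. It
has finitely many poles, and it decreases faster than any power of $|\im s|$ in closed vertical
substrips. For $\re s<\eps$, it equals $\chi(s)\Phi(s)$, where
$\Phi(s)=\int_\R e^{sx}\zeta(x)u(x)\,dx$. By Lemma~\ref{lem:chi}(1), the function $\Phi$ has the
same properties in $0\leq\re s<\sigma$. In the inversion formula
\[
  \zeta(x)u(x)=\frac1{2\pi i}\int_{\re s=0}\Phi(s)e^{-sx}\,ds,
\]
we move the line to $\re s=\sigma'$, with $\sigma'<\sigma$ arbitrarily close to $\sigma$. The
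residues give an element of $\cP$, which does not depend on $\sigma'$. The remaining integral
and all its derivatives are $O(e^{-\sigma'x})$.
\end{proof}

The series $\hat u$ is a formal solution of \eqref{eq:lin}, and of any algebraic differential
equation satisfied by $u$.

\subsection{A key result on the exponents}\label{sec:ostrowski}

The first step of the following proof is Ostrowski's argument \cite{Ost20}, written for complex
exponents and polynomial coefficients. The second step extracts a sector from it.

\begin{prop}\label{prop:sector}
Let $\hat u\in\cA$ be a series whose exponents have positive real part. If $\hat u$ satisfies a
nontrivial algebraic differential equation over $\C[x]$, then there is $B>0$ such that
\begin{equation}\label{eq:sector}
  |\im\gamma|\leq B\re\gamma\qquad\hbox{for every exponent $\gamma$ of $\hat u$.}
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be the set of exponents of $\hat u$. It is enough to prove that
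$\im\gamma\geq-B\re\gamma$ on $S$, since we can then apply this to the complex conjugate
series. We order $\C$ lexicographically: $\gamma\prec\gamma'$ if $\re\gamma<\re\gamma'$, or if
$\re\gamma=\re\gamma'$ and $\im\gamma<\im\gamma'$. This order is compatible with addition, and
each element of $S$ has finitely many predecessors in $S$.
\par
For $F\in\C[x][Y_0,\dots,Y_n]$ we write $F[v]=F(x,v,\dots,v^{(n)})$. We choose $F\neq 0$ with
$F[\hat u]=0$, whose total degree $d$ in the $Y_j$ is minimal. Then $d\geq 1$, and the series
$F_j=\frac{\partial F}{\partial Y_j}[\hat u]$ are not all zero. Let $\nu\succeq 0$ be the least
exponent that occurs in any of them, and let $b_j\in\C[x]$ be the coefficient of $e^{-\nu x}$ in
$F_j$. Let $q=\max_j\deg b_j$, let $\beta_j$ be the coefficient of $x^q$ in $b_j$, and set
$I(s)=\sum_j\beta_j(-s)^j$. This polynomial is nonzero. The term of highest degree in $x$ shows
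that
\begin{equation}\label{eq:indicial}
  \sum_jb_jD^j\bigl(Pe^{-\gamma x}\bigr)\neq 0\qquad\hbox{if $P\in\C[x]\setminus\{0\}$ and
  $I(\gamma)\neq 0$.}
\end{equation}
We fix a number $\sigma_0>d\re\nu$ that exceeds the real parts of the zeros of $I$. The set
$S_0=\{\gamma\in S:\re\gamma\leq\sigma_0\}$ is finite.
\setcounter{step}{0}

\begin{step}
Every $\gamma\in S\setminus S_0$ satisfies a relation
\begin{equation}\label{eq:relation}
  \nu+\gamma=\gamma_1+\dots+\gamma_k,\qquad
  \gamma\succ\gamma_1\succeq\dots\succeq\gamma_k,
\end{equation}
with $\gamma_i\in S$, $2\leq k\leq d$ and $\gamma_1\succ\nu$.
\end{step}

We write $\hat u=p+v$, where $p\in\cP$ collects the terms with exponent $\prec\gamma$. By
Taylor's formula,
\[
  F[p]=F[\hat u-v]=-\sum_jF_j\,v^{(j)}+R,
\]
where all the exponents of $R$ are $\succeq 2\gamma\succ\nu+\gamma$. By \eqref{eq:indicial},
the exponent $\nu+\gamma$ occurs in $F[p]$. It is nonzero, so it is a sum of $k$ exponents of
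$p$, with $1\leq k\leq d$. We cannot have $k=1$, since $\nu+\gamma\succeq\gamma$. Finally,
$\re\gamma_1\geq(\re\gamma)/d>\re\nu$.

\begin{step}
There is $B>0$ such that $\lambda(\gamma)=\im\gamma+B\re\gamma$ is nonnegative on $S$.
\end{step}

Let $S_1$ be the finite set that consists of $\nu$, the elements of $S_0$, and the numbers
$\gamma_1+\dots+\gamma_j-\nu$ with $1\leq j\leq d$ and $\gamma_i\in S_0$. We choose $B$ so large
that $\lambda\geq 0$ at every element of $S_1$ that is $\succeq 0$. We claim that every
$\gamma\in S$ satisfies
\[
  \lambda(\gamma)\geq 0,\qquad\hbox{and}\qquad
  \lambda(\gamma)\geq\lambda(\nu)\ \hbox{ if $\gamma\succeq\nu$.}
\]
This holds on $S_0$ by the choice of $B$. Let $\gamma\in S\setminus S_0$, assume the claim for
its predecessors, and consider \eqref{eq:relation}. Since $\lambda(\nu)\geq 0$, it is enough to
show that $\lambda(\gamma)\geq\lambda(\nu)$.
\par
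If $\gamma_2\succeq\nu$, then
$\lambda(\gamma)\geq\lambda(\gamma_1)+\lambda(\gamma_2)-\lambda(\nu)\geq\lambda(\nu)$. If
$\gamma_2\prec\nu$, then $\gamma_2,\dots,\gamma_k\in S_0$. So
$\gamma-\gamma_1=\gamma_2+\dots+\gamma_k-\nu$ lies in $S_1$, and it is $\succ 0$. Hence
$\lambda(\gamma)\geq\lambda(\gamma_1)\geq\lambda(\nu)$.
\end{proof}

\subsection{Convergence of the expansion}

In a sector \eqref{eq:sector} the function $\chi$ produces no small divisors, and a majorant
argument applies.

\begin{prop}\label{prop:convergence}
Suppose that the expansion $\hat u$ of $u$ satisfies \eqref{eq:sector}. Then there are
$\theta,X>0$ such that $\hat u$ converges normally on
$\Sigma=\{\re x\geq 4X,\ |\im x|\leq\theta\re x\}$. Its sum $\tilde u$ tends to $0$ at infinity
in $\Sigma$ and solves \eqref{eq:lin} for large real $x$. Moreover
$u(x)-\tilde u(x)=O(e^{-\sigma x})$ as $x\to+\infty$, for every $\sigma$.
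\end{prop}

\begin{proof}
We consider series whose exponents satisfy $\re\gamma\geq\eps$ and $|\im\gamma|\leq B\re\gamma$.
They are stable under products. We set $\rho_\gamma=(\re\gamma)/4$ and, for $X>0$,
\[
  \Bigl\|\sum_{\gamma,j}p_{\gamma,j}\,x^je^{-\gamma x}\Bigr\|
  =\sum_{\gamma,j}|p_{\gamma,j}|\,j!\,\rho_\gamma^{-j}\,e^{-X\re\gamma}\in[0,\infty].
\]
This norm is submultiplicative, because
$\binom{j+j'}{j}\rho^j\rho'^{\,j'}\leq(\rho+\rho')^{j+j'}$. Hence there are $\eta_0,C>0$,
independent of $X$, such that $\|n_k(v)\|\leq C\|v\|^2$ whenever $\|v\|\leq\eta_0$.
\par
A function $g$ holomorphic near $\gamma$ acts on $\C[x]e^{-\gamma x}$ by
\[
  g(-D)\bigl(Pe^{-\gamma x}\bigr)=\sum_{i\geq 0}\frac{(-1)^ig^{(i)}(\gamma)}{i!}\,
  P^{(i)}e^{-\gamma x}.
\]
This action is multiplicative in $g$. The function $\chi$ acts as $\cL$, and $e^{-hs}$ acts as
the shift by $h$. We have $\|P'e^{-\gamma x}\|\leq\rho_\gamma\|Pe^{-\gamma x}\|$. By Cauchy's
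estimates, the norm of $g(-D)$ is thus at most twice the supremum of $|g|$ on the disc
$|s-\gamma|\leq 2\rho_\gamma$, if $g$ is holomorphic there.
\par
These discs lie in the sector $|\im s|\leq(2B+1)\re s$ and in the half-plane
$\re s\geq(\re\gamma)/2$. By Lemma~\ref{lem:chi}(2), there is $\sigma_1$ such that, for
$\re\gamma\geq\sigma_1$, the functions $g_k(s)=e^{-h_ks}/\chi(s)$ are holomorphic and bounded by
$2/|a_0|$ on the disc. For such $\gamma$, equation \eqref{eq:lin} says that the term of exponent
$\gamma$ of $\hat u$ is the sum over $k$ of the images under $g_k(-D)$ of the terms of exponent
$\gamma$ of $n_k(\hat u)$. The truncation $n_k(\hat u)_{<\sigma+\eps}$ depends only on
$\hat u_{<\sigma}$. Therefore
\[
  \|\hat u_{<\sigma+\eps}\|\leq\|\hat u_{<\sigma_1}\|+C_1\|\hat u_{<\sigma}\|^2
  \qquad\hbox{if $\sigma\geq\sigma_1$ and $\|\hat u_{<\sigma}\|\leq\eta_0$,}
\]
with $C_1$ independent of $X$. We fix $\eta\in(0,\eta_0]$ with $C_1\eta\leq 1/2$, and then $X$
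so large that $\|\hat u_{<\sigma_1}\|\leq\eta/2$. By induction, $\|\hat u\|\leq\eta$.
\par
Let $\theta=\min(1,1/(4B))$. For $x\in\Sigma$ we have $|x|\leq 2\re x$ and
$\re(\gamma x)\geq\frac34\re\gamma\re x$. Since $|x|^j\leq j!\,\rho^{-j}e^{\rho|x|}$, we obtain
\begin{equation}\label{eq:eval}
  |P(x)e^{-\gamma x}|\leq\|Pe^{-\gamma x}\|\,
  \exp\bigl(-\re\gamma\,(\tfrac14\re x-X)\bigr).
\end{equation}
So $\hat u$ and the $n_k(\hat u)$ converge normally on $\Sigma$, with sums $\tilde u$ and
$n_k(\tilde u)$, and $\tilde u$ tends to $0$. We may apply $\cL$ term by term, hence $\tilde u$
solves \eqref{eq:lin} for large real $x$. Finally, \eqref{eq:eval} gives
$\tilde u-\hat u_{<\sigma}=O(e^{-\sigma x/4})$ for every $\sigma>0$, while
$u-\hat u_{<\sigma}\in\cO_\sigma$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:A}}

We still have to show that $u=\tilde u$. The following unique continuation statement needs no
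sign condition. Its second step is a weighted $L^2$ estimate of Carleman type.

\begin{prop}\label{prop:unique}
Let $v$ be holomorphic and bounded in the $\delta_0$-neighbourhood of a half-line
$[X_0,\infty)$, with $v(x)=O(e^{-\sigma x})$ as $x\to+\infty$, for every $\sigma$. Suppose that,
for large real $x$,
\begin{equation}\label{eq:difference}
  \cL v(x)=\sum_kb_k(x)\,v(x+h_k),\qquad\hbox{with $b_k(x)=O(e^{-\eps x})$.}
\end{equation}
Then $v=0$.
\end{prop}

\begin{proof}
Suppose that $v\neq 0$. By analyticity, $M(x)=\sup_{[x,\infty)}|v|$ is positive for all
$x\geq X_0$. The function $\mu=\log(1/M)$ is nondecreasing and tends to infinity. We prove two
incompatible estimates.
\setcounter{step}{0}

\begin{step}
We have $\mu(x)=O(x^{4/3})$.
\end{step}

For large $x$ we have $|a_0+b_0(x)|\geq|a_0|/2$, so we can solve \eqref{eq:difference} for
$v(x-1)$:
\[
  |v(x-1)|\leq C\max_{j\leq\ell}|v^{(j)}(x)|+C\max_{k\geq 1}|v(x+h_k)|.
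\]
Let $\eta=\min(1,1+h_1)>0$. Lemma~\ref{lem:markov} gives
$M(x)\leq CM(x+\eta)\,\mu(x+\eta)^{2\ell}$. For large $x$, it follows that
\[
  \mu(x+\eta)-\mu(x)\leq\log C+2\ell\log\mu(x+\eta)\leq\mu(x+\eta)^{1/4}.
\]
In particular $\mu(x+\eta)\leq 2\mu(x)$. By the mean value theorem,
$\mu(x+\eta)^{3/4}-\mu(x)^{3/4}\leq 1$, which proves the assertion.

\begin{step}
We have $\mu(2X)\geq\eps X^2/4$ for all large $X$.
\end{step}

By Lemma~\ref{lem:chi}(3), there is $\sigma\in[\eps X/2,\eps X/2+1]$ with $|\chi|\geq c_0$ on
$\re s=\sigma$. Let $w=\zeta_Xv$. By Lemma~\ref{lem:markov}, all the derivatives of $w$ decay
faster than any exponential. Plancherel's theorem gives
\[
  c_0\|e^{\sigma x}w\|_2\leq\|e^{\sigma x}\cL w\|_2,
\]
where the norm is that of $L^2(\R)$. The function $\cL w$ vanishes for $x\leq X-h_K$. On
$[X-h_K,X+2]$ it is bounded independently of $X$. For $x\geq X+2$ it equals
$\sum_kb_k(x)w(x+h_k)$. Since $h_k\geq-1$, we find
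\[
  c_0\|e^{\sigma x}w\|_2\leq Ce^{\sigma(X+2)}+Ce^{\sigma-\eps X}\|e^{\sigma x}w\|_2,
\]
with $C$ independent of $X$. For large $X$ the last term can be absorbed on the left. Hence
\[
  \int_{2X}^\infty|v|^2\leq e^{-4\sigma X}\|e^{\sigma x}w\|_2^2\leq Ce^{-2\sigma(X-2)}.
\]
As $v$ is Lipschitz, we have $|v(y)|^3\leq C\int_y^\infty|v|^2$. Therefore
$3\mu(2X)\geq\eps X(X-2)-C$. This proves the assertion and contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $u$ is differentially algebraic. Its expansion $\hat u$, given by
Proposition~\ref{prop:expansion}, satisfies the same differential equation. By
Proposition~\ref{prop:sector}, its exponents satisfy \eqref{eq:sector}. Let $\tilde u$ be the sum
provided by Proposition~\ref{prop:convergence}, and let $v=u-\tilde u$. This function decays
faster than any exponential on the real axis. By Lemma~\ref{lem:strip}, it is holomorphic and
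bounded in the $\delta_0$-neighbourhood of a half-line. Both $u$ and $\tilde u$ solve
\eqref{eq:lin}, so $v$ satisfies \eqref{eq:difference} with
\[
  b_k(x)=\int_0^1n_k'\bigl(u(x+h_k)-t\,v(x+h_k)\bigr)\,dt=O(e^{-\eps x}).
\]
By Proposition~\ref{prop:unique}, we have $v=0$. Thus $\tilde u$ is the required extension of
$u$ to a sector.
\end{proof}

\begin{rmk}
We used the differential equation only to obtain \eqref{eq:sector}. By \eqref{eq:lin}, an
exponent of $\hat u$ that is not a zero of $\chi$ is a sum of exponents with smaller real parts.
So \eqref{eq:sector} also holds if only finitely many zeros of $\chi$ occur as exponents.
Consequently, every wave in Theorem~\ref{thm:B} or Theorem~\ref{thm:C} has a tail that contains
infinitely many complex modes of the linearized lattice. By contrast, the exponents of Toda's
soliton are all multiples of a single real one.
\end{rmk}

\end{document}
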